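# Echo trains and relaxation times of a cylindrical anti-de Sitter black hole with a thin shell near collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical evolutions have found scalar echoes around an anti-de Sitter black string enclosed by a charged thin shell close to its gravitational radius. We solve this limit analytically. The echo period is $T\simeq\kappa^{-1}\ln(1+\kappa/3\delta)$, where $\delta$ is the coordinate distance of the shell from the gravitational radius and $\kappa$ is the outer surface gravity. For the discontinuous potential used in those evolutions, we prove that every echo keeps a nonzero amplitude. We also find the long-lived quasinormal modes and show that the relaxation time is asymptotic to an explicit multiple of $T^3$. This potential does not obey the Israel junction conditions, and imposing them changes both conclusions. The signal then differs from that of a shell-free string by $O(\kappa/\sinh(\kappa T/2))$ for all time, and this order is attained. The relaxation time is of exact order $\sinh(\kappa T/2)/\kappa$. The spectral results include rotation, control all overtones, and are uniform in the charge up to and including extremality.

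## I. Introduction

Since the first detection of gravitational waves [1], the ringdown of a black hole has been a measurable probe of its geometry. The ringdown is described by quasinormal modes (QNMs), which in anti-de Sitter (AdS) spacetime also govern the return of the dual field theory to equilibrium [2]. Matter outside the horizon shifts these modes [3], and a reflecting surface or a discontinuous potential can produce echoes [4–6].

Lin [7] studied the Lemos–Zanchin black string [8] inside a corotating charged shell. The evolutions in that work show decaying echoes whose period grows as the shell approaches collapse and extremality. No law for their period, amplitude or lifetime was derived.

Related effects are known in other settings. For shells with an empty AdS interior, poles move toward zero frequency as the shell nears its horizon [9], the potential contains a delta function [10], and the spectral density oscillates about the thermal one [11]. A shell deep in the potential well of a black hole was argued to decouple in [12], and shells around Schwarzschild black holes were studied numerically in [13,14]. For asymptotically flat reflecting objects, matched expansions give lifetimes that are powers of the echo delay [15]. Recent work treats prescribed reflectors [16,17] and horizonless throats [18]. To our knowledge, none of these gives a sharp all-time bound on the echoes of a shell, or the relaxation time uniformly through the extremal limit.

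We obtain such results for two junction conditions: the *step matching* of the evolutions in [7], and the *Israel matching* required by general relativity [19]. With step matching, the echoes persist at the collapse threshold and the relaxation time grows as $T^3$. With Israel matching, the echo amplitude and the slowest decay rate both vanish in proportion to the redshift factor of the shell.

Sec. II derives the master equation and Sec. III develops four estimates. Sec. IV states and proves the three theorems, and Sec. V compares the two matchings.

## II. Master Equation and Junction Conditions

We set the AdS radius to one. In corotating coordinates the metric is

$$ds^2=-h\,dt^2+\frac{dr^2}{f}+r^2(d\varphi^2+dz^2),\tag{2.1}$$

$$f=r^2-\frac{(1+p)r_0^3}{r}+\frac{p\,r_0^4}{r^2},\qquad p=e+e^2+e^3 .\tag{2.2}$$

The shell lies at $r_s$, with $r_h<r_p<r_s$.

- Inside, $f=f_{\rm in}$ has $(r_0,e)=(r_h,e_{\rm in})$ with $0\le e_{\rm in}<1$, and $h=N^2f_{\rm in}$ for a constant $N>0$.
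- Outside, $h=f=f_{\rm out}$ has $(r_0,e)=(r_p,e_{\rm out})$ with $0\le e_{\rm out}\le1$.

The surface gravity $(3-p)r_0/2$ is denoted by $\kappa_h$ inside and by $\kappa$ outside. We define

$$\delta=r_s-r_p,\qquad \ell=\int_{r_s}^\infty\frac{dr}{f_{\rm out}},\qquad T=2\ell,\qquad \epsilon=\sqrt{\frac{f_{\rm out}(r_s)}{f_{\rm in}(r_s)}} .\tag{2.3}$$

Rotation with angular velocity $v$, $|v|<1$, enters through the boost [8,20]

$$t=\Xi(\bar t-v\bar\varphi),\qquad \varphi=\Xi(\bar\varphi-v\bar t),\qquad \Xi=(1-v^2)^{-1/2},$$

where $\bar\varphi$ has period $2\pi$. A mode $\Phi=r^{-1}\Psi e^{-i\omega t+iL\varphi+ikz}$ is therefore single valued when

$$L=L_0-v\omega,\qquad L_0=m/\Xi,\qquad m\in\mathbb Z .\tag{2.4}$$

Thus $L$ is complex for a damped mode of a rotating string. The frequency with respect to $\bar t$ is $\omega/\Xi+vm$.

Let $dx=dr/\sqrt{hf}$, with $x=0$ at infinity, so that the shell is at $x=-\ell$. Primes denote $x$ derivatives. On each side of the shell, $\Box\Phi=0$ becomes

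$$-\Psi''+\left[V+w(L^2-L_0^2)\right]\Psi=\omega^2\Psi,\tag{2.5}$$

$$w=\frac{h}{r^2},\qquad V=w\,(K^2+r\partial_rf),\qquad K^2=L_0^2+k^2 .$$

At the shell, $\Psi$ is continuous and $\Psi'_{\rm out}-\Psi'_{\rm in}=-g\Psi$. The two matchings are

$$\text{step: } N=1,\ g=0;\qquad\quad \text{Israel: } N=\epsilon,\ g=\epsilon(1-\epsilon)\frac{f_{\rm in}(r_s)}{r_s}.\tag{2.6}$$

The first is implemented by the finite difference scheme of [7]. (The frequency tables there use another condition, which we do not consider.) The induced metric is continuous only if $N=\epsilon$. In that case $\Phi$ and $\Phi'$ are continuous, and the jump of $r'$ from $\epsilon f_{\rm in}$ to $\epsilon^2f_{\rm in}$ gives the stated $g$.

For $r>r_0$, Eq. (2.2) gives

$$\partial_rf-\frac{2f}{r}=\frac{r_0^3}{r^3}\left[3(1+p)(r-r_0)+(3-p)r_0\right],\qquad \partial_r(r\partial_rf)\ge4(r-r_0).\tag{2.7}$$

Hence $w$ and $V$ are positive and increasing on each side, and $w<1$.

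A QNM is a nonzero solution such that $\Psi=O(x^2)$ at infinity and $e^{i\omega x}\Psi$ is analytic in $r$ at $r_h$. The relaxation time $\tau$ is defined by

$$1/\tau=\inf(-\mathrm{Im}\,\omega),$$

with the infimum over all QNMs of the given $m$ and $k$.

Every QNM is damped. To see this, consider the form

$$\mathcal Q=\int(|\Psi'|^2+V|\Psi|^2)\,dx-g|\Psi(-\ell)|^2 .\tag{2.8}$$

It is positive for step matching. For Israel matching it equals $\int(r^2|(\Psi/r)'|^2+K^2w|\Psi|^2)\,dx$, which is also positive. A mode with $\mathrm{Im}\,\omega>0$ would satisfy

$$\omega^2\!\int(1-v^2w)|\Psi|^2dx+2vL_0\,\omega\!\int w|\Psi|^2dx=\mathcal Q,$$

but this quadratic has only real roots. A mode with $\omega=0$ would have $\mathcal Q=0$. For real $\omega\neq0$, the conserved flux $\mathrm{Im}(\bar\Psi\Psi')$ would vanish at infinity but not at the horizon.

From now on $r_h,e_{\rm in},r_p,v,m,k$ are fixed. In asymptotic statements $\delta\to0$, and $e_{\rm out}$ may vary freely unless it is declared fixed. Positive constants $c,C$ depend only on fixed quantities, and $a\asymp b$ means $cb\le a\le Cb$.

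An *$s$-sequence* is a sequence of backgrounds with $\delta\to0$ and $\kappa\ell\to s\in[0,\infty]$. Every sequence with $\delta\to0$ contains one. A fixed nonextremal charge gives $s=\infty$, and an extremal charge gives $s=0$.

## III. Analytical Method

### A. Throat geometry

Put $\xi=-x/\ell$ and

$$q_s(\xi)=\frac{\nu(\nu+1)s^2}{\sinh^2s\xi},\qquad \nu(\nu+1)=\frac{K^2}{6r_p^2},\quad\nu\ge0 .\tag{3.1}$$

Expressions at $\kappa=0$, $s=0$ or $s=\infty$ are understood as limits. In particular $q_\infty=0$.

**Lemma 1.** At fixed $r_s$, the period $T$ increases strictly with $r_p$ and with $e_{\rm out}$. As $\delta\to0$, uniformly in $e_{\rm out}$,

$$T=\frac{1+o(1)}{\kappa}\ln\Big(1+\frac{\kappa}{3\delta}\Big),\qquad \epsilon\asymp\frac{\kappa}{\sinh\kappa\ell}.\tag{3.2}$$

Outside the shell $V'\ge cV/\ell$, uniformly for bounded $K$. Along an $s$-sequence, locally uniformly for $\xi\in(0,1]$,

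$$\ell^2f_{\rm out}\to\frac{s^2}{6\sinh^2s\xi},\qquad \ell^2V\to q_s .\tag{3.3}$$

*Proof.* The derivatives of (2.2) with respect to $r_0$ and $p$ are negative for $r>r_0$. This gives the monotonicity of $T$.

Let $\rho=r-r_p$ and $\Delta=(1-e)r_p$, with $e=e_{\rm out}$. Then

$$f_{\rm out}=\rho(\rho+\Delta)B,\qquad B=1+(1+e)\frac{r_p}{r}+(1+e+e^2)\frac{r_p^2}{r^2}.$$

Here $B_0=B(r_p)\in[3,6]$ and $2\kappa=B_0\Delta$. Replacing $B$ by $B_0$ in $|x|=\int_r^\infty dr/f_{\rm out}$ gives a function $X_0$ with

$$X_0=\frac{1}{2\kappa}\ln\Big(1+\frac\Delta\rho\Big)\ge\frac1{6(\rho+\Delta)},\qquad f_{\rm out}=\frac{B}{B_0^2}\frac{\kappa^2}{\sinh^2\kappa X_0}.\tag{3.4}$$

Since $0\le B^{-1}-B_0^{-1}\le C\min(\rho,1)$, for $\rho\le1$ we have

$$0\le|x|-X_0\le C+C\ln\Big(1+\frac1{\rho+\Delta}\Big).$$

Thus $\kappa(|x|-X_0)$ is bounded. Also $X_0\to\infty$ and $|x|/X_0\to1$ uniformly as $\rho\to0$.

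This proves (3.2), with $\Delta/\delta=2\kappa/(B_0\delta)$ inside the logarithm. We may replace $B_0$ by 6, because along a subsequence either $\kappa\to0$ and $B_0\to6$, or the logarithm diverges.

At fixed $\xi$ we have $\rho\le1/|x|\to0$. If $s<\infty$, then $\kappa\to0$, so $B,B_0\to6$ and $r\partial_rf\to0$. Then (3.4) gives (3.3). If $s=\infty$, it gives $\ell^2f_{\rm out}\to0$, while $r\partial_r f$ stays bounded.

Finally,

$$\frac{V'}V=\Big(\partial_rf-\frac{2f}r\Big)+\frac{f\,\partial_r(r\partial_rf)}{K^2+r\partial_rf}.$$

By (2.7), both terms are positive. For $\rho\le1$ the first is at least $c(\delta+\Delta)$, and hence at least $c/\ell$ by (3.4). For $\rho\ge1$ the second is at least $c$. ∎

### B. Outer solution

Let $u_s(\xi,\lambda)$ be the solution of $-u_{\xi\xi}+q_su=\lambda^2u$ that vanishes at $\xi=0$. For $0<s<\infty$ it is

$$u_s=\Big(\frac{\sinh s\xi}{s}\Big)^{\nu+1}{}_2F_1\Big(\frac{\nu+1}2+\frac{i\lambda}{2s},\frac{\nu+1}2-\frac{i\lambda}{2s};\nu+\frac32;-\sinh^2s\xi\Big).\tag{3.5}$$

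Its limit $u_0$ is proportional to $\sqrt\xi\,J_{\nu+1/2}(\lambda\xi)$, and we set $u_\infty=\sin(\lambda\xi)/\lambda$. These functions and their $\xi$ derivatives are entire and of exponential type in $\lambda$.

**Lemma 2.** Fix a disc $|\lambda|<R$ and put $\omega=\lambda/\ell$. The outer solution $u=O(\xi^2)$ of (2.5) can be normalized to be analytic in $\lambda$ and real for real $\lambda$, so that along an $s$-sequence

$$(u,u_\xi)\big|_{\xi=1}\to a(\lambda)\,(u_s,\partial_\xi u_s)\big|_{\xi=1}$$

locally uniformly. The factor $a$ is analytic and has no zeros.

*Proof.* The equation is $-u_{\xi\xi}+Qu=\lambda^2u$, with

$$Q=\ell^2V-2vL_0\lambda\ell w+v^2\lambda^2w .$$

By (3.3), $Q\to q_s$ locally uniformly on $(0,1]$. Since $V\ge L_0^2w$,

$$\mathrm{Re}(Q-\lambda^2)\ge\tfrac12\ell^2V-4R^2 .$$

Choose $\xi_0<1$ with $8R^2\xi_0^2\le1$. Poincaré's inequality makes the Dirichlet form on $(0,\xi_0)$ uniformly coercive. The Lax–Milgram lemma then gives a unique finite-energy solution with $u(\xi_0)=1$. It is analytic in $\lambda$ and real for real $\lambda$. Subtracting a fixed cutoff function supported in $[\xi_0/2,\xi_0]$ shows that it is uniformly bounded in $H^1(0,\xi_0)$.

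Every weak limit solves the limiting equation, vanishes at 0 and equals 1 at $\xi_0$. It is therefore $u_s/u_s(\xi_0,\lambda)$. Continuous dependence on the coefficients gives bounded $C^1$ convergence up to $\xi=1$. Vitali's theorem makes it locally uniform in $\lambda$. ∎

### C. Inner solution

With $y=\int_{r_s}^rdr/f_{\rm in}$ and $\Omega=\omega/N$, the inner equation is

$$-\psi_{yy}+\frac{f_{\rm in}}{r^2}(L^2+k^2+r\partial_rf_{\rm in})\psi=\Omega^2\psi .\tag{3.6}$$

Let $\psi\sim e^{-i\Omega y}$ be the ingoing solution, and put $\chi=\psi_y/\psi$ at $y=0$. The matching condition says that just outside the shell

$$\mu\equiv\Psi'/\Psi=N\chi-g .\tag{3.7}$$

For real $\Omega$ and $L$, flux conservation gives

$$\mathrm{Im}\,\chi=-\frac{\Omega}{|\psi|^2},\qquad \mathrm{Im}\,\frac1\chi=\frac{\Omega}{|\psi_y|^2}.\tag{3.8}$$

Neither denominator vanishes. At $\Omega=0$ this follows because $\psi$ is positive, convex and increasing.

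**Lemma 3.**

(i) The function $\psi/\Gamma(1-i\Omega/\kappa_h)$ is entire in $(\Omega,L)$ and of finite order in $\Omega$ at fixed $L$. The zeros of the matching Wronskian formed with it are exactly the QNMs.

(ii) Let $L=L_0-vN\Omega$ and $N\le1$. As $|\Omega|\to\infty$ with $-\kappa_h/2\le\mathrm{Im}\,\Omega\le0$,

$$\chi=-i\Omega\sqrt{1-v^2w_-}+O(1),\tag{3.9}$$

uniformly in $N$ and small $\delta$. Here $w_-$ is the value of $w$ just inside the shell.

*Proof.* (i) Near the horizon the potential is a convergent series $\sum_{j\ge1}V_j\varrho^j$ in the analytic coordinate $\varrho=e^{2\kappa_hy}$. Writing $\psi=e^{-i\Omega y}\sum_j a_j\varrho^j$ with $a_0=1$ gives

$$4j\kappa_h(j\kappa_h-i\Omega)a_j=\sum_{l=1}^jV_la_{j-l}.$$

Suppose $|j\kappa_h-i\Omega|\ge\kappa_h/2$ for all $j\ge1$. Then $\sum_j a_j\varrho^j$ is majorized by $\exp[\sum_l|V_l|\varrho^l/(2\kappa_h^2l)]$. Continuing to the shell by Gronwall's inequality gives $|\psi|+|\psi_y|\le Ce^{C|\Omega|}$.

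The gamma function removes the simple poles at $\Omega=-ij\kappa_h$. The maximum principle on the circles $|\Omega|=(j+\frac12)\kappa_h$ then gives finite order.

At $\Omega=-ij\kappa_h$, the normalized series begins at its $j$th term. If that term is nonzero, the second solution contains a logarithm, and the series spans the regular solutions. If it is zero, the series vanishes and every solution is regular, so the frequency is both a zero of the Wronskian and a QNM.

(ii) Put

$$\Pi=\Omega\sqrt{1-v^2w}+\frac{vL_0w}{N\sqrt{1-v^2w}}.$$

Equation (3.6) reads $\psi_{yy}+[\Pi^2+O(\varrho)]\psi=0$, and both $\Pi_y/\Pi$ and $\Pi_{yy}/\Pi$ are $O(\varrho)$. The ratio of $\psi$ to $\Pi^{-1/2}\exp(-i\int\Pi\,dy)$ therefore obeys a Volterra equation with kernel bounded by

$$C|\Omega|^{-1}e^{\kappa_h(y-y')}e^{2\kappa_hy'},\qquad y'<y\le0 .$$

The $y$ derivative of the kernel obeys the same bound without $|\Omega|^{-1}$. By iteration, the normalized ratio is $1+O(1/\Omega)$ and its derivative is $O(1)$. Hence $\chi=-i\Pi+O(1)$. ∎

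### D. A lower bound on the damping

The next estimate controls all overtones. Its proof is a multiplier argument of Rellich–Morawetz type.

**Lemma 4.** For small $\delta$, every QNM with $\Psi(-\ell)\ne0$ and $b=-\mathrm{Im}\,\omega$ satisfies

$$b\,\ell\ge c\,\frac{\mathrm{Im}(\omega\bar\mu)}{|\mu|^2+|\omega|^2}.\tag{3.10}$$

*Proof.* On $(-\ell,0)$ define $\tilde V=w(|L|^2+k^2+r\partial_rf)$ and

$$J=2\,\mathrm{Im}(\omega\Psi\bar\Psi'),\qquad P=|\Psi'|^2+(|\omega|^2-\tilde V)|\Psi|^2,$$

$$E=|\Psi'|^2+\left[(1-v^2w)|\omega|^2+V\right]|\Psi|^2 .$$

Both $J$ and $P$ vanish at $x=0$. Equation (2.5) gives

$$J'=-2bE,\qquad P'=-\tilde V'|\Psi|^2+4b\,\mathrm{Re}\left[i(\omega+vwL)\Psi\bar\Psi'\right].$$

The last term is at most $CbE$ in modulus, because $|wL|^2\le2V+2|\omega|^2$.

Let $E_*$ be the value of $|\Psi'|^2+|\omega\Psi|^2$ just outside the shell. Then $P(-\ell)\le E_*$ and $2b\int E\,dx=J(-\ell)\le E_*$. Integrating the equation for $P$ and using $\tilde V'\ge0$, we obtain

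$$P(x)\le CE_*,\qquad \int\tilde V'|\Psi|^2dx\le CE_* .\tag{3.11}$$

Choose $C_0$ so that $|L|^2\le\frac12(1+v^2)|\omega|^2+C_0$ for all $\omega$. Let $\hat V$ be $\tilde V$ with $|L|^2$ replaced by $\min(|L|^2,C_0)$. Lemma 1 gives $\tilde V'\ge\hat V'\ge c\hat V/\ell$. Moreover,

$$\tilde V-\hat V\le\tfrac12(1+v^2)|\omega|^2,\qquad V\le2\hat V+4|\omega|^2 .$$

Since $|v|<1$, these imply $E\le C(P+2\hat V|\Psi|^2)$. By (3.11), $\int E\,dx\le C\ell E_*$. Hence $J(-\ell)\le Cb\ell E_*$, which is (3.10). ∎

## IV. Analytical Results

### A. The echo train

In this subsection $v=0$ and $K$ is any real constant, as in the evolutions of [7]. The field obeys $\partial_t^2\Psi+H\Psi=0$, where $H$ is the positive operator of the form (2.8). We take

$$\Psi(0)=F,\qquad\partial_t\Psi(0)=0,$$

where $F\neq0$ is real, smooth and compactly supported in $(-X,0)$, with $X\le\ell$. The signal at the source is $A(t)=\langle F,\Psi(t)\rangle$.

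A subscript 0 now refers to the shell-free string, which has $f=f_{\rm out}$ down to $r_p$. For $\omega>0$, let $\phi=O(x^2)$ be a real outer solution. Let $\psi_0\sim e^{-i\omega x}$ be the shell-free ingoing solution, and let $W$ be its Wronskian with $\phi$. Stone's formula, applied to the Green function built from these solutions, gives

$$A_0(t)=\int_0^\infty\cos(\omega t)\,S_0(\omega)\,d\omega,\qquad S_0=\frac{2\omega^2\langle\phi,F\rangle^2}{\pi|W|^2}.\tag{4.1}$$

There is no atom at zero, since the form is positive. The density $S_0$ has only isolated zeros.

**Theorem 1.**

(a) For step matching with fixed $e_{\rm out}$ and $F$, every integer $j\ge0$ and every real $t$,

$$\lim_{\delta\to0}A(jT+t)=\mathrm{Re}\int_0^\infty e^{-i\omega t}\eta^jS_0\,d\omega,\qquad \eta=\frac{\bar W}{W}\,\frac{\chi+i\omega}{\chi-i\omega},\tag{4.2}$$

where $\chi$ is evaluated at $r_s=r_p$. None of these profiles vanishes identically.

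(b) For Israel matching, every $\delta>0$ and every $t$,

$$\|\Psi(t)-\Psi_0(t)\|_{L^2(-X,0)}\le4XD\,\|F\|_{L^2},\tag{4.3}$$

$$D=|g|+\epsilon\int_{r_h}^{r_s}U_{\rm in}\,dr+\int_{r_p}^{r_s}U_{\rm out}\,dr,\qquad U=\frac{K^2}{r^2}+\frac{\partial_rf}{r}.$$

As $\delta\to0$, $D=O(\epsilon)$ uniformly in $e_{\rm out}$. For fixed $e_{\rm out}$ and $F$ this order is attained:

$$\sup_t|A(t)-A_0(t)|\asymp\epsilon .$$

*Proof.* Outside the shell, the ingoing solution is a multiple of $\psi_0+\mathcal R\bar\psi_0$. Flux conservation fixes the squared modulus of the multiple to be $(1-|\mathcal R|^2)^{-1}$. We determine $\mathcal R$ from (3.7) and put $\zeta=-\mathcal R\bar W/W$. Then $A$ is given by (4.1) with the density

$$S=S_0\,\frac{1-|\zeta|^2}{|1-\zeta|^2}=S_0\Big[1+\sum_{l\ge1}(\zeta^l+\bar\zeta^l)\Big],\qquad \zeta=\frac{\bar W}{W}\frac{\psi_0}{\bar\psi_0}\frac{\mu-\mu_0}{\mu-\bar\mu_0}.\tag{4.4}$$

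Here $\psi_0$ and $\mu_0=\psi_0'/\psi_0$ are evaluated at $-\ell$. This is a spectral form of the echo series of [5]. Both $S$ and $S_0$ integrate to $\|F\|^2$.

(a) On compact subsets of $\omega>0$, we have $\zeta=e^{i\omega T}(\eta+o(1))$, and $|\eta|<1$ by (3.8). Insert (4.4) into $\int e^{-i\omega(jT+t)}S\,d\omega$. By the Riemann–Lebesgue lemma, only the term $\zeta^j$ survives on such a set.

The case $j=t=0$ shows that the mass of $S$ on this set tends to that of $S_0$. The total masses agree, so the complement contributes arbitrarily little when the set is large. This proves (4.2). Finally, $\chi+i\omega$ is analytic on the real axis and nonzero at $\omega=0$. Thus $\eta$ has only isolated zeros, and no profile vanishes identically.

(b) We use a geometric form of Visser's reflection bound [21]. Write the logarithmic derivative of an ingoing solution as $\omega(\alpha-i\beta)$, with $\beta>0$. Its hyperbolic distance $d$ from $-i\omega$ in the lower half-plane is given by

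$$\cosh d=\frac{1+\alpha^2+\beta^2}{2\beta}.$$

The Riccati equation gives $(\cosh d)'=\alpha V/(\beta\omega)$, and $|\alpha|/\beta\le\sinh d$. Hence $|d'|\le V/\omega$. The same calculation shows that the jump at the shell changes $d$ by at most $|g|/\omega$.

Since $d\to0$ at the horizon in both spacetimes, the distance between $\mu$ and $\mu_0$ is at most $D/\omega$. Equivalently, $|\zeta|\le\tanh(D/2\omega)$. Equation (4.4) now gives $S\ge e^{-D/\omega}S_0$. Equality of the total masses then implies

$$\int|S-S_0|\,d\omega=2\int(S_0-S)_+\,d\omega\le2D\,\langle F,H_0^{-1/2}F\rangle\le4XD\|F\|^2 .$$

The last step uses Hardy's inequality $H_0\ge1/(4x^2)$, which gives $\|H_0^{-1/2}F\|\le2X\|F\|$.

This bounds the quadratic form of the symmetric operator $\cos(t\sqrt H)-\cos(t\sqrt{H_0})$ compressed to $L^2(-X,0)$. It therefore bounds its norm, which proves (4.3). Since $\delta^2\le f_{\rm out}(r_s)$, each term of $D$ is $O(\epsilon)$.

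For the lower bound, keep $\omega$ in a compact subset of $(0,\infty)$. For $x<-\ell$, the function $a=e^{i\omega x}\Psi$ of the ingoing solution satisfies

$$a'(x)=\int_{-\infty}^xe^{2i\omega(x-x')}Va\,dx',\qquad a(-\infty)=1 .$$

In both spacetimes $V$ is increasing there, with $V=O(\epsilon^2)$ and $\int V\,dx=O(\epsilon)$. Hence $a=1+O(\epsilon)$, and an integration by parts gives $a'=O(\epsilon^2)$. So $\mu-\mu_0=-g+O(\epsilon^2)$, and

$$\zeta=g\,e^{i\omega T}\frac{\bar W}{2i\omega W}\,(1+o(1)).$$

For any $G\in C_c^\infty(0,\infty)$, it follows that

$$\frac1g\int Ge^{-i\omega T}(S-S_0)\,d\omega\to\int G\,\frac{\bar WS_0}{2i\omega W}\,d\omega .$$

Choose $G$ so that the limit is nonzero. The integral on the left equals the integral of $A-A_0$ against a translate of a fixed integrable function of time. Therefore $\sup_t|A-A_0|\ge cg$, and $g\asymp\epsilon$. ∎

### B. Quasinormal modes with step matching

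Rotation is now arbitrary again. Let $\lambda_1(s)<\lambda_2(s)<\cdots$ be the positive zeros of $u_s(1,\lambda)$. Their squares are the Dirichlet eigenvalues of $q_s$ on $(0,1)$. Define

$$\beta_n(s)=\frac{(\partial_\xi u_s(1,\lambda_n))^2}{2\int_0^1u_s(\xi,\lambda_n)^2d\xi}.$$

For finite $s$, the eigenvalue on an interval of length $l$ is $\lambda_n(sl)^2/l^2$. By Hadamard's variation formula, its derivative at $l=1$ is $-2\beta_n$. Since $q_s$ is nonnegative and nonincreasing in $s$,

$$\beta_n=\lambda_n\Big(\lambda_n-s\frac{d\lambda_n}{ds}\Big)\ge\lambda_n^2\ge n^2\pi^2 .\tag{4.5}$$

If $s=\infty$ or $K=0$, then $\lambda_n=n\pi$. If $s=0$, then $\lambda_n$ is the $n$th positive zero of $J_{\nu+1/2}$. In these cases $\beta_n=\lambda_n^2$.

The interior enters through the single number

$$\gamma=\left(f_{\rm in}\,\partial_r\psi\right)^{-2}\Big|_{r=r_p},$$

where $\psi$ is the regular solution of (3.6) with $\Omega=0$, $L=L_0$ and $\psi(r_h)=1$.

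**Theorem 2.** Consider step matching along an $s$-sequence. For each $n$ and each sign there is exactly one QNM with $\ell\omega\to\pm\lambda_n(s)$, and the rescaled frequencies $\ell\omega$ have no other finite limit points. These modes satisfy

$$\mathrm{Re}\,\omega=\pm\frac{2\lambda_n(s)}{T}(1+o(1)),\qquad \mathrm{Im}\,\omega=-\frac{8\gamma\beta_n(s)}{T^3}(1+o(1)).\tag{4.6}$$

The relaxation time is

$$\tau=\frac{T^3}{8\gamma\min_n\beta_n(s)}(1+o(1)).\tag{4.7}$$

*Proof.* The function $1/\chi$ is analytic and bounded in a fixed neighborhood of $\omega=0$. For bounded $\lambda=\ell\omega$, condition (3.7) reads

$$u(1,\lambda)+\frac{u_\xi(1,\lambda)}{\ell\chi}=0 .$$

The zeros $\pm\lambda_n$ of $u_s(1,\lambda)$ are simple. Lemma 2 and Hurwitz's theorem therefore give the first assertion and the real parts.

Near $\pm\lambda_n$, write the condition as $M(\lambda)=-1/(\ell\chi)$, where $M=u/u_\xi$ at $\xi=1$. The function $M$ is real on the real axis. The limiting solution obeys

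$$\partial_\xi(u_\lambda u_\xi-u\,u_{\lambda\xi})=2\lambda u^2,$$

so $dM/d\lambda$ at $\pm\lambda_n$ tends to $\pm\lambda_n/\beta_n$. Taking imaginary parts and using (3.8), we find

$$\Big(\pm\frac{\lambda_n}{\beta_n}+o(1)\Big)\ell\,\mathrm{Im}\,\omega=-\frac1\ell\Big[(\gamma+o(1))\,\mathrm{Re}\,\omega+O(\mathrm{Im}\,\omega)\Big].$$

This proves (4.6).

For (4.7), it remains to show that modes with $b=-\mathrm{Im}\,\omega=O(\ell^{-3})$ have bounded $\ell\omega$. If $|\omega|\to\infty$ along a subsequence, then (3.9) and (3.10) give $b\ell\ge c$, a contradiction. So $\omega$ is bounded and $\chi(\omega)=\chi(\mathrm{Re}\,\omega)+O(b)$. Now (3.8) and (3.10) give

$$b\ell\ge c(\mathrm{Re}\,\omega)^2-Cb .$$

Hence $\ell\,\mathrm{Re}\,\omega$ is bounded. ∎

For $K=0$, the case evolved in [7], the static solution is $\psi=r/r_h$. Uniformly in the outer charge, we then have

$$\tau=\frac{f_{\rm in}(r_p)^2}{8\pi^2r_h^2}\,T^3\,(1+o(1)).\tag{4.8}$$

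### C. Quasinormal modes with Israel matching

By (3.3), along an $s$-sequence,

$$\epsilon\ell\to\theta=\frac{s}{\sqrt{6f_{\rm in}(r_p)}\,\sinh s}.$$

Define the entire function

$$Z_s(\Omega)=\frac{\theta\,u_s(1,\theta\Omega)\left[\psi_y-f_{\rm in}(r_p)\psi/r_p\right]+\partial_\xi u_s(1,\theta\Omega)\,\psi}{\Gamma(1-i\Omega/\kappa_h)},\tag{4.9}$$

where $\psi$ and $\psi_y$ are evaluated at $r=r_s=r_p$ with $L=L_0$.

**Theorem 3.** Consider Israel matching along an $s$-sequence. The rescaled QNMs $\omega/\epsilon$ converge locally, with multiplicity, to the zeros of $Z_s$. There are infinitely many such zeros, and all have $\mathrm{Im}\,\Omega<0$. Uniformly in $e_{\rm out}\in[0,1]$,

$$\tau\asymp\frac1\epsilon\asymp\frac{\sinh(\kappa T/2)}{\kappa}.\tag{4.10}$$

*Proof.* With $\lambda=\epsilon\ell\,\Omega$, the matching Wronskian is proportional to

$$\frac{\epsilon\ell\,u\left[\psi_y-(1-\epsilon)f_{\rm in}(r_s)\psi/r_s\right]+u_\xi\psi}{\Gamma(1-i\Omega/\kappa_h)} .$$

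By Lemmas 2 and 3, it converges on each disc to $Z_s$ times a function without zeros. We show next that $Z_s$ has no zeros with $\mathrm{Im}\,\Omega\ge0$. In particular $Z_s\not\equiv0$, so Hurwitz's theorem gives the first assertion.

For real $\Omega\ne0$, the numbers $\theta u_s$ and $\partial_\xi u_s$ are real and not both zero, while $\mathrm{Im}\,\chi\ne0$. Thus $Z_s\neq0$.

For $\mathrm{Im}\,\Omega>0$ or $\Omega=0$, positivity of the two Dirichlet problems gives $u_s\psi\ne0$. The numerator of (4.9), divided by $u_s\psi$, is

$$\theta\Big(\chi-\frac{f_{\rm in}(r_p)}{r_p}\Big)+\frac{\partial_\xi u_s}{u_s}.$$

Integration by parts, as in (2.8), writes each term as $a_1-\Omega^2a_2$ with $a_1,a_2\ge0$. For the second term $a_1>0$. The sum can therefore vanish only if $\Omega^2>0$, which is excluded.

To count the zeros, take $\Omega=iY$ with $Y\to+\infty$. The first term in the numerator of (4.9) is then nonnegative. By comparison, $\psi\ge1$ and $\partial_\xi u_s(1,i\theta Y)\ge\partial_\xi u_s(1,0)>0$. The numerator thus lies between $c$ and $Ce^{CY}$, and Stirling's formula gives

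$$\ln|Z_s(iY)|=-\frac{Y}{\kappa_h}\ln Y+O(Y).\tag{4.11}$$

The function $Z_s$ has finite order. If it had finitely many zeros, Hadamard's factorization would make the left side a polynomial in $Y$ plus $O(\ln Y)$. This contradicts (4.11).

Every $s$-sequence therefore carries a QNM with $b=-\mathrm{Im}\,\omega=O(\epsilon)$. Since every sequence with $\delta\to0$ contains an $s$-sequence, $1/\tau\le C\epsilon$ uniformly.

For the reverse inequality, suppose that some $s$-sequence carries QNMs with $b/\epsilon\to0$. If $\Omega=\omega/\epsilon$ is bounded along a subsequence, it accumulates at a real zero of $Z_s$, which is impossible. Otherwise (3.7) and (3.9) give $\mu=-i\omega(1+o(1))$, and Lemma 4 gives $b\ge c/\ell$. But $\epsilon\ell\le C$ by (3.2), so $b\ge c\epsilon$, again a contradiction. The second relation in (4.10) is (3.2). ∎

For $s=\infty$ we have $\theta=0$, and the zeros of $Z_s$ are the QNMs of the inner string with a Dirichlet wall at $r_p$. The longest-lived modes are then redshifted modes of the interior.

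## V. Conclusion

We have determined the echo period, the echo amplitude and the relaxation time of a black string whose shell approaches collapse. The orders of magnitude in the two limiting regimes are as follows.

| | Fixed $\kappa>0$ | Extremal, $\kappa=0$ |
|---|---|---|
| Period $T$ | $\kappa^{-1}\ln(1/\delta)$ | $1/(3\delta)$ |
| Echo amplitude, step matching | $1$ | $1$ |
| Relaxation time, step matching | $\ln^3(1/\delta)$ | $\delta^{-3}$ |
| Echo amplitude, Israel matching | $\delta^{1/2}$ | $\delta$ |
| Relaxation time, Israel matching | $\delta^{-1/2}$ | $\delta^{-1}$ |

Lemma 1 and Theorems 2 and 3 also cover the whole crossover between the two columns.

For step matching, these results prove the echo behavior observed in [7] and make it quantitative. For Israel matching, a wave of fixed frequency is blueshifted by $1/\epsilon$ relative to the inner string, so it passes over the inner potential and is absorbed. The echoes therefore fade as their period grows, and by (3.2) and (4.3) their amplitude is $O(1/T)$ at any charge.

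The analysis concerns a test scalar with fixed $m$ and $k$. Gravitational perturbations couple to the motion of the shell [13] and require an equation of state. Their behavior at the collapse threshold, and the mechanical stability of the shell, are not addressed here.
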